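# A short proof of the Asimi–Barto theorem on finitely intractable promise CSPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asimi and Barto proved that four families of tractable Boolean promise CSPs, including 1-in-3 versus Not-All-Equal, sandwich no finite tractable CSP unless P = NP. We give a short proof of their full theorem. A finite tractable sandwich yields a cyclically invariant two-colouring of a lattice. Its colour classes are closed under certain sums, so the colour of a point depends only on the sum of its coordinates. Finiteness then forces the colours to alternate, which the templates forbid.

## 1. Introduction

We write $\mathbb A\to\mathbb B$ if there is a homomorphism between the relational structures $\mathbb A$ and $\mathbb B$. Such a pair $(\mathbb A,\mathbb B)$ is a *template*. It is *finitely tractable* if $\mathbb A\to\mathbb C\to\mathbb B$ for some finite structure $\mathbb C$ such that $\mathrm{CSP}(\mathbb C)$ is in P. Here $\mathrm{CSP}(\mathbb C)$ is the problem of deciding whether a given finite structure has a homomorphism to $\mathbb C$.

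For $W\subseteq\{0,\dots,k\}$, put
$$W\text{-in-}k=\{x\in\{0,1\}^k : x_1+\dots+x_k\in W\}.$$
The relations $r\text{-in-}k$, ${\le}r\text{-in-}k$ and ${\ge}r\text{-in-}k$ have the obvious meanings. Disequality $\ne$ is $1\text{-in-}2$, and $\mathrm{NAE}_k$ is $\{1,\dots,k-1\}\text{-in-}k$. We describe a template on $\{0,1\}$ by listing the pairs of corresponding relations of $\mathbb A$ and $\mathbb B$.

**Theorem 1** (Asimi and Barto [1]). *Let $r,s$ be positive integers, and let $(\mathbb A,\mathbb B)$ be one of the following templates.*

1. $(r\text{-in-}s,\ {\le}(2r-1)\text{-in-}s),\ (\ne,\ne)$ *with $1<r<s/2$, or*
   $(r\text{-in-}s,\ {\ge}(2r-s+1)\text{-in-}s),\ (\ne,\ne)$ *with $s/2<r<s-1$.*
2. $({\le}r\text{-in-}s,\ {\le}(2r-1)\text{-in-}s),\ (\ne,\ne)$ *or*
   $({\ge}r\text{-in-}s,\ {\ge}(2r-s+1)\text{-in-}s),\ (\ne,\ne)$, *both with $1<r=s/2$.*
3. $(r\text{-in-}s,\ {\le}(2r-1)\text{-in-}s),\ (\ne,\ne)$ *or*
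   $(r\text{-in-}s,\ {\ge}(2r-s+1)\text{-in-}s),\ (\ne,\ne)$, *both with $1<r=s/2$ and $r$ even.*
4. $(r\text{-in-}s,\ \mathrm{NAE}_s)$ *with $s>r$ and $s>2$, where $r$ is even or $s$ is odd.*

*If $\mathbb C$ is finite and $\mathbb A\to\mathbb C\to\mathbb B$, then $\mathrm{CSP}(\mathbb C)$ is NP-complete. Hence, unless $\mathrm P=\mathrm{NP}$, none of these templates is finitely tractable.*

### Previous work

Brakensiek and Guruswami [6] showed that the promise CSPs of these templates are solvable in polynomial time. Barto [2] proved Theorem 1 for $(1\text{-in-}3,\mathrm{NAE}_3)$; see also [3, Section 8]. Asimi and Barto [1] extended his method to the whole list. I know of no proof by another method, even for Barto's case.

Those proofs compose a cyclic polymorphism with itself and evaluate the result on zero-one matrices called almost rectangles. They show that the value is decided by whether the density of ones exceeds a threshold. In [1], this takes four ingredients:

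- a base case with separate arguments for the four families;
- an induction on the step size of the rectangle;
- a second iteration for densities too close to the threshold;
- estimates that keep all the auxiliary matrices in range.

A final construction gives two almost rectangles with the same value on opposite sides of the threshold.

### What is new

The contribution of this paper is the proof. We first let the arity of the inner polymorphism tend to infinity, which replaces zero-one matrices by the whole lattice $\mathbb Z^p$. After a translation, each colour class of the lattice is closed under sums of $p$ points. Adding up the $p$ cyclic shifts of a point then shows at once that its colour depends only on its coordinate sum.

This observation replaces the whole analysis of almost rectangles. No threshold has to be located, there are no density estimates, and one lemma serves all four families.

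From [1, 2] we keep the use of two nested cyclic polymorphisms, the arrangement of arcs around a cycle, and the use of the pigeonhole principle on the inner values. The integer structure in Section 3 comes from the affine relaxation of [6], and the compactness argument there is standard.

### External results

A *polymorphism* of $\mathbb C$ of arity $p$ is a homomorphism $c:\mathbb C^p\to\mathbb C$, where the relations of $\mathbb C^p$ are defined coordinatewise. A function of $p$ variables is *cyclic* if it is invariant under cyclic shifts of its arguments.

We use two external results, both of which are also used in [1]. One is the special case of Dirichlet's theorem stating that, for every $m\ge1$, infinitely many primes are congruent to $1$ modulo $m$. The other is the following.

**Cyclic polymorphism theorem** (Barto and Kozik [4], with the hardness criterion of [7]). *If $\mathbb C$ is finite and $\mathrm{CSP}(\mathbb C)$ is not NP-complete, then $\mathbb C$ has a cyclic polymorphism of every prime arity $p>|C|$.*

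See [5] for background on polymorphisms.

## 2. Two-colourings of a lattice

Throughout, the terms of a sum need not be distinct.

**Lemma 2.** *Let $r,s,p,u,v$ be integers with $s\ge3$, $p\equiv1\pmod{s(s-2)}$ and $0<v-u<p$. Let $g:\mathbb Z^p\to\{0,1\}$ be a colouring such that*

- **(a)** *no $s$ points of the same colour have sum $(r,\dots,r)$;*
- **(b)** *$g$ is cyclic;*
- **(c)** *$g(u,y_2,\dots,y_p)=g(v,y_2,\dots,y_p)$ for all $y_2,\dots,y_p\in\mathbb Z$.*

*Then $g(n,\dots,n)\ne g(n+1,\dots,n+1)$ for every $n\in\mathbb Z$.*

*Proof.* Subtract $r/s$ from every coordinate, and from $u$ and $v$. Now $g$ colours $D^p$, where $D=\mathbb Z-r/s$, and (a) says that no $s$ points of the same colour sum to zero. For $d\in D$ put $\gamma(d)=g(d,\dots,d)$. We must show that $\gamma(d)\ne\gamma(d+1)$.

*Step 1: a sum of $p$ points of one colour has that colour.* Suppose that $\mathbf x_1,\dots,\mathbf x_{s-1}\in D^p$ have the same colour. The point
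$$-(\mathbf x_1+\dots+\mathbf x_{s-1})$$
lies in $D^p$, because $(s-1)r/s=r-r/s$. By (a), it has the other colour. Applied to constant tuples, this shows that $\gamma$ is not constant.

Given $(s-1)^2$ points of one colour, split them into $s-1$ groups of size $s-1$. Apply the observation to each group, and then to the $s-1$ results. The sign and the colour each change twice, so the sum of the given points lies in $D^p$ and has their colour.

Replacing $(s-1)^2$ summands by their sum lowers the number of summands by $s(s-2)$. Since $p\equiv1\pmod{s(s-2)}$, repeating this reduces $p$ summands to one.

*Step 2: the colour depends only on the coordinate sum.* By (b), the $p$ cyclic shifts of $(x_1,\dots,x_p)$ have the same colour. Every coordinate of their sum equals $x_1+\dots+x_p$. So Step 1 gives
$$g(x_1,\dots,x_p)=\gamma(x_1+\dots+x_p).$$

*Step 3: $\gamma$ is periodic.* Since $p\ge2$ and $p\equiv1\pmod s$, every $d\in D$ can be written as $u+y_2+\dots+y_p$ with all $y_i\in D$. By Step 2 and (c),
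$$\gamma(d)=g(u,y_2,\dots,y_p)=g(v,y_2,\dots,y_p)=\gamma(d+v-u).$$

*Step 4: $\gamma$ alternates.* Suppose that $\gamma(d)=\gamma(d+1)$. Apply Step 1 to $j$ copies of $(d+1,\dots,d+1)$ and $p-j$ copies of $(d,\dots,d)$. This gives
$$\gamma(pd+j)=\gamma(d)\qquad\text{for } j=0,1,\dots,p.$$
As $v-u<p$, the function $\gamma$ is constant on a full period, and hence everywhere. This contradicts Step 1. ∎

## 3. From $\{0,1\}$ to the integers

An *interval* means a set of consecutive integers. Suppose that $\mathbb A$ is a structure on $\{0,1\}$ whose relations have the form $W\text{-in-}k$. Let $\mathbb A_{\mathbb Z}$ be the structure on $\mathbb Z$ obtained by replacing each relation $W\text{-in-}k$ with
$$\{x\in\mathbb Z^k : x_1+\dots+x_k\in W\}.$$

**Lemma 3.** *Let $0<\theta<1$ be rational. Suppose that each relation of $\mathbb A$ has the form $W\text{-in-}k$, where $W$ is an interval and $\theta k\in W$. Let $\mathbb C$ be a finite structure with cyclic polymorphisms of all sufficiently large prime arities. If $\mathbb A\to\mathbb C$, then $\mathbb A_{\mathbb Z}\to\mathbb C$.*

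*Proof.* Let $e:\mathbb A\to\mathbb C$ be a homomorphism. By Dirichlet's theorem, there are infinitely many primes $q$ such that $\theta(q-1)$ is an integer and $\mathbb C$ has a cyclic polymorphism $c_q$ of arity $q$. For each such $q$, define $a_q:\mathbb Z\to C$ by
$$a_q(x)=c_q\bigl(\underbrace{e(1),\dots,e(1)}_{j},\underbrace{e(0),\dots,e(0)}_{q-j}\bigr),\qquad j=\theta(q-1)+x,$$
when $0\le j\le q$, and arbitrarily otherwise.

Fix a relation $W\text{-in-}k$ of $\mathbb A$, the corresponding relation $R$ of $\mathbb C$, and integers $x_1,\dots,x_k$ whose sum is in $W$. We claim that
$$(a_q(x_1),\dots,a_q(x_k))\in R\quad\text{for all sufficiently large } q.\tag{$*$}$$

Since $0<\theta<1$, all the numbers $j_i=\theta(q-1)+x_i$ lie in $[0,q]$ when $q$ is large. Lay $k$ arcs, with $j_1,\dots,j_k$ points, end to end around the cycle $\mathbb Z/q\mathbb Z$, wrapping around as often as needed. Let $M$ be the $k\times q$ zero-one matrix whose $i$th row is the indicator vector of the $i$th arc.

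Each column sum of $M$ is the floor or the ceiling of
$$\frac{j_1+\dots+j_k}{q}=\frac{q-1}{q}\,\theta k+\frac1q\,(x_1+\dots+x_k).$$
This is a weighted average of two elements of the interval $W$, so its floor and ceiling lie in $W$. Thus every column of $M$ belongs to $W\text{-in-}k$. Applying $e$ to the entries and then $c_q$ to the rows therefore gives a tuple in $R$. Since $c_q$ is cyclic, the $i$th entry of that tuple is $a_q(x_i)$. This proves $(*)$.

As $C$ is finite and $\mathbb Z$ is countable, a diagonal argument gives a subsequence along which $a_q(x)$ is eventually constant for every $x$. Call this eventual value $a(x)$. By $(*)$, the map $a$ is a homomorphism $\mathbb A_{\mathbb Z}\to\mathbb C$. ∎

## 4. Proof of Theorem 1

Suppose that $\mathbb A\to\mathbb C\to\mathbb B$, where $\mathbb C$ is finite and $\mathrm{CSP}(\mathbb C)$ is not NP-complete. Then $\mathbb C$ has cyclic polymorphisms of all prime arities greater than $|C|$. This is our only use of the assumption on $\mathrm{CSP}(\mathbb C)$.

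**A common form for the templates.** Interchanging $0$ and $1$ in $\mathbb A$ and $\mathbb B$ gives isomorphic structures and replaces $r$ by $s-r$. We may therefore take the first alternative in families 1–3, and assume that $r$ is even in family 4.

In family 1, project the $s$-ary relations of $\mathbb A$, $\mathbb C$ and $\mathbb B$ onto their first $2r$ coordinates. Homomorphisms remain homomorphisms, and polymorphisms remain polymorphisms. The relation of $\mathbb B$ becomes ${\le}(2r-1)\text{-in-}2r$. The relation of $\mathbb A$ becomes $W\text{-in-}2r$, where $W=\{\max(0,3r-s),\dots,r\}$. This interval contains $r-1$ and $r$, because $s>2r$. Now write $s$ for the new arity $2r$.

In every family we now have $s\ge3$ and $0<r<s$. The first relation of $\mathbb A$ is $W\text{-in-}s$, where the interval $W$ contains $r$ and contains an even number $w$, possibly $r$ itself. The template has one of two forms:

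- **(I)** $(W\text{-in-}s,\ \mathrm{NAE}_s)$;
- **(II)** $(W\text{-in-}s,\ {\le}(s-1)\text{-in-}s),\ (\ne,\ne)$, with $s=2r$.

**The colouring.** Lemma 3 applies with $\theta=r/s$: we have $\theta s=r\in W$, and in (II) the relation $\ne$ is $1\text{-in-}2$ with $2\theta=1$. So there is a homomorphism $a:\mathbb A_{\mathbb Z}\to\mathbb C$. As $C$ is finite, $a(u)=a(v)$ for some integers $u<v$.

Choose a prime $p>\max(|C|,\,v-u)$ with $p\equiv1\pmod{s(s-2)}$. Let $c$ be a cyclic polymorphism of $\mathbb C$ of arity $p$, and let $h:\mathbb C\to\mathbb B$ be a homomorphism. Then
$$g(x_1,\dots,x_p)=h\bigl(c(a(x_1),\dots,a(x_p))\bigr)$$
is a homomorphism $(\mathbb A_{\mathbb Z})^p\to\mathbb B$. It satisfies (b) and (c) of Lemma 2 by construction.

To check (a), suppose that $\mathbf x_1+\dots+\mathbf x_s=(r,\dots,r)$. Since $r\in W$, the tuple $(g(\mathbf x_1),\dots,g(\mathbf x_s))$ lies in the first relation of $\mathbb B$. In (I), this proves (a). In (II), it shows that the $\mathbf x_i$ do not all have colour $1$. The points $(1,\dots,1)-\mathbf x_i$ also have sum $(r,\dots,r)$, because $s=2r$. Their colours are opposite to those of the $\mathbf x_i$, because $g$ preserves the second relation. So the $\mathbf x_i$ do not all have colour $0$ either.

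**The contradiction.** The map $n\mapsto g(n,\dots,n)$ is a homomorphism $\mathbb A_{\mathbb Z}\to\mathbb B$. By Lemma 2, it gives all even integers one colour and all odd integers the other. Both $s$-tuples
$$(w,0,\dots,0)\qquad\text{and}\qquad(w-s+1,1,\dots,1)$$
have sum $w\in W$, so their images lie in the first relation of $\mathbb B$.

The first tuple has only even entries, so its image is constant. This is impossible in (I). In (II), $s$ is even, so the second tuple has only odd entries. One of the two images is therefore $(1,\dots,1)$, which is again impossible. ∎

**Remark.** The proof shows where the finitely tractable neighbours of these templates escape. Taking $r=1$ in the first alternatives of families 1 and 2 gives templates solvable by 2-SAT. Their common form has $s=2$, so Lemma 2 does not apply. Taking $r$ odd and $s$ even in families 3 and 4 leaves no even number in $W$. In that case, linear equations modulo $2$ give a finite tractable sandwich.
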